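\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Vir}{\operatorname{Vir}}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\Sa}{\operatorname{S}}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\hL}{\widehat L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
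\newcommand{\fa}{\mathfrak a}
\newcommand{\ha}{\widehat{\mathfrak a}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\g}{\mathfrak g}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\mult}{\mathrm{mult}}

\title[A simplicity criterion for central quotients]{A simplicity criterion for central quotients of enveloping algebras of differential type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pham and Tan proved that $\mathrm U(\mathrm{Vir})/(z-c)$ is simple for $c\neq0$. We determine exactly when $\mathrm U(\widehat L)/(z-1)$ is simple, where $\widehat L$ is any one-dimensional central extension of any Lie algebra $L$ whose bracket is given by finitely many bidifferential operators, in any number of variables. Simplicity holds if and only if every cocycle representing the extension has full rank on every ideal of $L$. It is equivalent to Poisson simplicity, and to the property that every nonzero adjoint-stable subspace contains $1$. The same is true for superalgebras whose odd part centralizes the finite-dimensional ideals.

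As applications, we obtain a criterion for mode algebras of finite Lie conformal superalgebras, and we prove the conjectures of Pham and Tan on the Heisenberg--Virasoro, $N=2$, $\mathfrak{bms}_3$ and boundary Carrollian algebras, the first in a sharper form. An example shows that the criterion fails for general Lie algebras.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines when a central extension makes an enveloping algebra simple, for a class of Lie algebras that includes the Witt algebra, loop algebras and their analogues in several variables. We work over an uncountable algebraically closed field $\kk$ of characteristic $0$. The simplicity statements descend to every field of characteristic $0$; see Remark~\ref{rem:field}.

Let $W=\kk[t^{\pm1}]\partial_t$ be the Witt algebra and $\Vir=W\oplus\kk z$ the Virasoro algebra. Petukhov and Sierra showed that $\Sa(\Vir)/(z-c)$ is Poisson simple for $c\ne0$, and conjectured that $\UU(\Vir)/(z-c)$ is simple \cite{PS23}. Pham and Tan proved this in a strong form: every nonzero adjoint-stable subspace of $\UU(\Vir)/(z-c)$ contains $1$ \cite[Theorem 1.2]{PT26}. They also treated the $N=1$ super-Virasoro algebras and formulated conjectures for several related algebras. We show that these statements are instances of a single criterion, valid in the following class.

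\begin{definition}\label{def:diff}
A Lie superalgebra $L$ is of \emph{differential type} if there are a polynomial ring $A=\kk[t_1,\dots,t_n]$, $n\geq1$, and linear maps $x_1,\dots,x_m\colon A\to L$, each with values in $L_{\bar0}$ or in $L_{\bar1}$, such that $L=\sum_i x_i(A)$ and
\[
 [x_i(f),x_j(g)]=\sum_k x_k\bigl(\beta_{ij}^k(f,g)\bigr)\qquad\text{for all }f,g\in A.
\]
Here each $\beta_{ij}^k$ is a bidifferential operator, that is, a finite sum of maps $(f,g)\mapsto p\,(\partial^\alpha f)(\partial^\gamma g)$ with $p\in A$.
\end{definition}

The maps $x_i$ need not be injective. The class contains all finite-dimensional Lie superalgebras, and the Lie algebras of vector fields, of currents, and of functions under a Poisson bracket on any affine variety. It is closed under quotients.

Let $0\to\kk z\to\hL\to L\to0$ be \emph{any} central extension with $z$ even, and put
\[
 \cU=\UU(\hL)/(z-1),\qquad \cS=\Sa(\hL)/(z-1).
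\]
Let $E$ be the set of even linear forms $\chi$ on $\hL$ with $\chi(z)=1$. The bracket of $\hL$ factors through a map $L\times L\to\hL$, and the forms $(x,y)\mapsto\chi([x,y])$, $\chi\in E$, are exactly the cocycles representing the extension. For an ideal $\fa$ of $L$, let $\rk_\chi\fa$ be the rank of this form on $L\times\fa$. Ranks and dimensions are nonnegative integers or $\infty$. In the super case all ideals are graded, and we use the condition
\begin{equation}\label{eq:star}
 [L_{\bar1},\ff]=0\text{ in $L$, for every finite-dimensional ideal $\ff$ of $L$}.\tag{$*$}
\end{equation}
It is vacuous for Lie algebras, and it holds in all our applications. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $L$ be a Lie algebra of differential type or, more generally, a Lie superalgebra of differential type satisfying \eqref{eq:star}. For every central extension $\hL$ as above, the following are equivalent:
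\begin{enumerate}
\item every nonzero subspace of $\cU$ stable under the adjoint action of $L$ contains $1$;
\item $\cU$ is simple;
\item $\cS$ is Poisson simple;
\item $\rk_\chi\fa=\dim\fa$ for every ideal $\fa$ of $L$ and every $\chi\in E$.
\end{enumerate}
If these hold and $L_{\bar1}$ is infinite-dimensional, then $\cU$ is also simple as an ungraded ring.
\end{theorem}

We say that $\hL$ has \emph{full rank} if (4) holds. For $\Vir$ this is a one-line computation (Lemma~\ref{lem:pole}), so we recover the theorem of Pham and Tan.

For mode algebras of Lie conformal superalgebras, the criterion can be read directly from the conformal algebra.

\begin{theorem}\label{thm:conformal}
Let $R$ be a finite Lie conformal superalgebra whose center is $\kk C$, where $C\neq0$ is even and $\partial C=0$. Let $\g$ be its mode algebra and $c\in\g$ the mode $C_{(-1)}$. Let $\zeta$ be an even linear form on the center $Z$ of $\g$ with $\zeta(c)\ne0$. Then
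\[
 \UU(\g)/\bigl(y-\zeta(y)\mid y\in Z\bigr)
\]
is simple if and only if every nonzero ideal of $R$ contains $C$.
\end{theorem}

We also prove \cite[Conjectures 5.4 and 5.5]{PT26}. The algebras are recalled in Section~\ref{subsec:conj}.

\begin{theorem}\label{thm:conj}\leavevmode
\begin{enumerate}
\item For the twisted Heisenberg--Virasoro algebra $\mathcal H$, the ring
\[\UU(\mathcal H)/(z_L-c_L,\,z_I-c_I,\,z_{LI}-c_{LI},\,I_0-a)\]
is simple if and only if $(c_I,c_{LI})\ne(0,0)$.
\item For $\epsilon\in\{0,\frac12\}$, the ring $\UU(\g_\epsilon^{N=2})/(z_L-c_L)$ is simple if and only if $c_L\neq0$.
\item The ring $\UU(\mathfrak{bms}_3)/(z_L-c_L,\,z_M-c_M)$ is simple if and only if $c_M\ne0$.
\item For the boundary Carrollian conformal algebra $\widehat{\mathfrak b}$, the ring $\UU(\widehat{\mathfrak b})/(z_M-c_M)$ is simple if and only if $c_M\neq0$.
\end{enumerate}
\end{theorem}

Part (1) was conjectured only for $c_I\ne0$.

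Earlier work treats one family at a time. Iyudu and Sierra proved that proper quotients of $\UU(\Vir)/(z-c)$ have finite Gelfand--Kirillov dimension \cite{IS20}. Biswal and Sierra proved simplicity and Poisson simplicity at nonzero level for affine algebras \cite{BS25}. Feigin, Kanel-Belov and Khoroshkin reduced the Virasoro case to a conjecture of Etingof, using discriminant submodules of $\Sa^r(W)$ \cite{FKK26}. At level zero, cofinal families of ideals were found by Petukhov and Sierra for loop algebras \cite{PS26} and by Petukhov for $W$ \cite{Pet26}. The idea of detecting Poisson ideals by the rank of the form $\chi([x,y])$ comes from \cite[Section 3]{PS23}.

The proof that (4) implies (1) runs as follows. A field $f\mapsto[x_i(f),v]$ behaves like a distribution on affine space, and fields at different points do not interact. Starting from an element of order $r$, we apply $r$ adjoint operators at distinct points, and obtain a relation among products of $r$ fields. We then hold $r-1$ of these fields at a generic point of the support of the relation. Operators vanishing to high order there see only the remaining field, and the rank condition lets them turn it into $z$. Repeating this step gives the following result, which does not need \eqref{eq:star}.

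\begin{theorem}\label{thm:reduction}
Let $L$ be a Lie superalgebra of differential type and let $\hL$ have full rank. Every nonzero $L$-submodule of $\cS$ has nonzero intersection with the subalgebra generated by the preimage in $\hL$ of some finite-dimensional ideal of $L$.
\end{theorem}

Finite-dimensional ideals are handled by algebraic groups. For the converse, we build a proper ideal from a form of finite rank, using polynomials attached to square Young diagrams.

\begin{corollary}
If the conditions of Theorem~\ref{thm:main} hold, every nonzero $\hL$-supermodule on which $z$ acts by $1$ has annihilator $(z-1)$ in $\UU(\hL)$.
\end{corollary}
\begin{proof}
Its annihilator in $\cU$ is a proper graded ideal.
\end{proof}

\textbf{Organization of the paper:} Section~\ref{sec:fields} collects the consequences of locality. Theorem~\ref{thm:reduction} is proved in Section~\ref{sec:full}, and Theorem~\ref{thm:main} in Section~\ref{sec:converse}. In Section~\ref{sec:app} we prove Theorems~\ref{thm:conformal} and~\ref{thm:conj}, compare our method with polynomial identities, and show that the hypothesis of differential type cannot be dropped.

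\section{Local fields and the PBW filtration}\label{sec:fields}

In this section we fix notation and prove the finiteness properties used later. Until the end of Section~\ref{sec:converse}, $L$ is of differential type, with $A$ and the $x_i$ as in Definition~\ref{def:diff}.

\subsection{Central quotients}
We use the Koszul sign rule, so symmetric algebras and actions of symmetric groups are meant in the super sense. The adjoint action of $L$ on $\hL$, $\cU$ and $\cS$ is denoted by a dot. For an ideal $\fa$ of $L$, let $\ha\subseteq\hL$ be its preimage, and let $\cU_\fa\subseteq\cU$ and $\cS_\fa\subseteq\cS$ be the subalgebras generated by $\ha$.

The PBW filtration gives $\gr\cU=\gr\cS=\Sa(L)$. Symmetrization $\Sa(\hL)\to\UU(\hL)$ is a $\kk[z]$-linear isomorphism of $L$-modules. It therefore induces an isomorphism of $L$-modules $\cS\to\cU$, which sends $1$ to $1$ and $\cS_\fa$ to $\cU_\fa$. In particular, condition (1) of Theorem~\ref{thm:main} can be checked in $\cS$, and it implies (2) and (3).

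Several central elements are treated as follows. Given a Lie superalgebra $\g$, a central ideal $Z$ and an even form $\zeta\in Z^*$, we take
\[
 L=\g/Z,\qquad \hL=(\g\oplus\kk z)/\{y-\zeta(y)z\mid y\in Z\}.
\]
Then $\cU=\UU(\g)/(y-\zeta(y)\mid y\in Z)$.

\begin{lemma}\label{lem:examples}
Let $A'$ be a finitely generated commutative algebra. Let $Q=Q_{\bar0}\oplus Q_{\bar1}$ be a finitely generated $A'$-module with an even $\kk$-bilinear product which is a differential operator of bounded order in each argument. Every Lie superalgebra that is a quotient of the algebra $Q$ is of differential type.
\end{lemma}
\begin{proof}
Choose a surjection $A\to A'$ from a polynomial ring and homogeneous generators $q_i$ of $Q$. A differential operator $A\to Q$ of order at most $d$ has the form $f\mapsto\sum_{|\alpha|\le d}(\partial^\alpha f)q'_\alpha$. Applying this in both arguments, the product of $fq_i$ and $gq_j$ equals $\sum_k\beta_{ij}^k(f,g)q_k$ for bidifferential operators $\beta_{ij}^k$. Let $x_i(f)$ be the image of $fq_i$.
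\end{proof}

\subsection{Fields and locality}

\begin{notation}
A \emph{field} with values in a vector space $V$ is a linear map $b\colon A\to V$. Fields form an $A$-module, by $(ab)(f)=b(af)$. For $v\in\hL$, let $\phi_i(v)$ be the field $f\mapsto x_i(f)\cdot v$.

An ideal $J\subseteq A$ is \emph{cofinite} if $\dim A/J<\infty$. Then $L(J)=\sum_i x_i(J)$ is a graded subspace of finite codimension in $L$. For $v$ in an $L$-module, $\langle v\rangle_J$ is the smallest $L(J)$-stable subspace containing $v$. For an $A$-module $Q$, let $Q_\fin$ be the submodule of elements killed by a cofinite ideal. Note that a field is killed by $J$ exactly when it vanishes on $J$.

Let $\Delta\subseteq A\otimes A$ be the kernel of multiplication. Let $\Delta_{ab}\subseteq A^{\otimes r}$ be the ideal generated by $\Delta$ placed in positions $a$ and $b$. We regard multilinear maps on $A^r$ as linear maps on $A^{\otimes r}$. A subscript $K$ denotes extension of scalars to a field $K$.
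\end{notation}

We have made no assumption on the cocycle. The next lemma shows that it is automatically local on double brackets.

\begin{lemma}\label{lem:local}
There is $N\ge1$ such that all the maps
\[
 T_{ijk}\colon A^{\otimes3}\to\hL,\qquad f\otimes g\otimes h\mapsto[x_i(f),[x_j(g),x_k(h)]],
\]
vanish on $\Delta_{12}^N+\Delta_{13}^N$. In particular, for every $v\in\hL$, the map $f\otimes g\mapsto x_i(f)\cdot(x_j(g)\cdot v)$ vanishes on $\Delta^N$.
\end{lemma}
\begin{proof}
All $\beta_{ij}^k$ vanish on $\Delta^e$ for some $e$. A double bracket depends only on the image of the inner bracket in $L$, so $T_{ijk}$ vanishes on $\Delta_{23}^e$. By the Jacobi identity, it also vanishes on $\Delta_{12}^e\Delta_{13}^e$. The zero set of $\Delta_{23}^e+\Delta_{12}^e\Delta_{13}^e$ is the small diagonal. Hence this ideal contains powers of $\Delta_{12}$ and $\Delta_{13}$.
\end{proof}

We fix such an $N$ from now on.

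\begin{lemma}\label{lem:codim}\leavevmode
\begin{enumerate}
\item For every ideal $\fa$ of $L$ there are finitely many homogeneous $w_l\in\fa$ such that $[L,\fa]=\sum_l[L,w_l]$ in $L$.
\item Let $y\in L$ be homogeneous and $J$ cofinite. Then $\langle y\rangle_J$ has finite codimension in the ideal of $L$ generated by $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be the Weyl algebra of differential operators on $A$. For each $i$ and each homogeneous $w\in\fa$, choose $(P_1,\dots,P_m)\in D^m$ such that $[x_i(f),w]=\sum_kx_k(P_kf)$ for all $f$. Since $D$ is right Noetherian, finitely many of these tuples generate the same right $D$-module as all of them. This gives (1).

Let $\fa$ be generated by $y$. Since $\fa=\kk y+[L,\fa]$, part (1) shows that $\fa$ is spanned by $y$ and the images of finitely many maps
\[
 A^{\otimes s}\to L,\qquad f_1\otimes\dots\otimes f_s\mapsto x_{i_1}(f_1)\cdots x_{i_s}(f_s)\cdot y.
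\]
By Lemma~\ref{lem:local}, such a map sends the ideal $J^{\otimes s}+\sum_a\Delta_{a,a+1}^N$ into $\langle y\rangle_J$. This ideal has a finite zero set, so it has finite codimension.
\end{proof}

\subsection{Two lemmas from commutative algebra}

\begin{lemma}\label{lem:comm}
Let $Q$ be a finitely generated $A$-module.
\begin{enumerate}
\item We have $\bigcap_JJQ=0$, where $J$ runs over the cofinite ideals. Moreover $JQ\cap Q_\fin=0$ for some cofinite $J$.
\item There is a nonzero linear form $t\in A$ such that $Q/Q_\fin$ is torsion-free over $\kk[t]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Krull's intersection theorem and from the Artin--Rees lemma for the annihilator of $Q_\fin$. For (2), the finitely many associated primes of $Q/Q_\fin$ are not maximal. For each of them, the linear forms congruent to a scalar modulo that prime form a proper subspace. Choose $t\neq0$ outside these subspaces. Then no $t-\alpha$ with $\alpha\in\kk$ is a zero divisor on $Q/Q_\fin$.
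\end{proof}

\begin{lemma}\label{lem:finite rank}
Let $A'$ be a finitely generated commutative algebra over a field $K$. Let $\beta\colon A'\otimes_KA'\to K$ be a bilinear form of finite rank that vanishes on a power of the kernel of multiplication. Then $\beta$ factors through $(A'/J)\otimes_K(A'/J)$ for a cofinite ideal $J$.
\end{lemma}
\begin{proof}
Let $V=\Hom_K(A',K)$, so that $\beta\in V\otimes_KV$. Fix a generator $t$ of $A'$ and let $T$ act on $V$ as the transpose of multiplication by $t$. Then $\beta$ is killed by a power of $T\otimes1-1\otimes T$.

Let $V'$ be the $K[T]$-torsion of $V$. The module $V/V'$ is a directed union of free $K[T]$-modules. Comparing leading coefficients in the first factor shows that $T\otimes1-1\otimes T$ is injective on $(V/V')\otimes_KV$. So $\beta\in V'\otimes_KV$, and $\beta(p(t)A',A')=0$ for some nonzero polynomial $p$. Repeat this for each generator and each argument.
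\end{proof}

\section{Central quotients for extensions of full rank}\label{sec:full}

In this section we assume that $\hL$ has full rank, and prove Theorem~\ref{thm:reduction}. We first study a single letter $v\in\hL$, and then remove the letters of a product one at a time.

\subsection{The adjoint action on a letter}
The center of $\hL$ maps to an ideal of $L$ of rank $0$, so it equals $\kk z$. We need to reach $z$ from a given letter using only operators that vanish to high order at finitely many points.

\begin{proposition}\label{prop:letter}
There is a cofinite ideal $J_0\subseteq A$ such that the space $P=\kk z+L(J_0)\cdot\hL$ has the following property. For every field extension $K$ of $\kk$, every cofinite ideal $J\subseteq A_K$ and every nonzero homogeneous $v\in P_K$, we have $z\in\langle v\rangle_J$.
\end{proposition}
\begin{proof}
Let $\cQ$ be the $A$-module generated by the fields $\phi_i(w)$ with $w\in[\hL,\hL]$. It is the sum of the images of the finitely many maps
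\[
 A^{\otimes3}/(\Delta_{12}^N+\Delta_{13}^N)\to\Hom(A,\hL),\qquad
 G\mapsto\bigl(f\mapsto T_{ijk}((f\otimes1\otimes1)G)\bigr).
\]
These maps are linear over the first copy of $A$, and their source is finite over it. So $\cQ$ is finitely generated. For any ideal $J'$ of $A$ we have $1\otimes J'^N\subseteq J'\otimes A+\Delta^N$, and therefore
\begin{equation}\label{eq:deep}
 \phi_i(w)\in J'\cQ\qquad\text{for all }w\in\kk z+L(J'^N)\cdot\hL .
\end{equation}
By Lemma~\ref{lem:comm}, there is a cofinite $J_1$ with $J_1\cQ\cap\cQ_\fin=0$. Put $J_0=J_1^N$.

Suppose first that $K=\kk$. We may assume $v\notin\kk z$. Let $\fa$ be the ideal of $L$ generated by the image of $v$.

Assume that $\fa$ is infinite-dimensional. If $z\notin\langle v\rangle_J$, some $\chi\in E$ vanishes on the graded subspace $\langle v\rangle_J$. Then $\chi$ vanishes on $L(J)\cdot\langle v\rangle_J$. By Lemma~\ref{lem:codim}(2) we get $\rk_\chi\fa<\infty$, contrary to full rank.

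Assume that $\fa$ is finite-dimensional. As $v$ is not central, some field $b=\phi_i(v)$ is nonzero. It lies in $J_1\cQ$ by \eqref{eq:deep}, so it vanishes on no cofinite ideal. The spaces $b(J')$, for $J'$ cofinite, form a downward directed family of nonzero subspaces of the finite-dimensional space $\ha$. So they have a common element $w\ne0$. By \eqref{eq:deep}, every $\phi_j(w)$ lies in $\bigcap_{J'}J'\cQ=0$. Thus $w$ is central, and hence a nonzero multiple of $z$. Since $w\in b(J)\subseteq\langle v\rangle_J$, we are done.

Now let $K$ be arbitrary. The algebra $\hL$ has countable dimension, so $\hL$, $z$, the $x_i$ and $J_0$ are defined over a countable subfield $\kk_0\subseteq\kk$. Both $v$ and $J$ are defined over a countable field $K_0$ with $\kk_0\subseteq K_0\subseteq K$. Whether $z\in\langle v\rangle_J$ is unaffected by extension of scalars. Since $\kk$ is uncountable and algebraically closed, there is a $\kk_0$-embedding $K_0\to\kk$. Extending scalars along it reduces us to the case already treated.
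\end{proof}

We keep $J_0$ and $P$ for the rest of this section.

\begin{corollary}\label{cor:tuple}
Let $K$ and $J$ be as in Proposition~\ref{prop:letter}. Every nonzero $K$-subspace $Y\subseteq(P_K)^d$ that is stable under the componentwise action of $L_K(J)$ has nonzero intersection with $(Kz)^d$.
\end{corollary}
\begin{proof}
An element of $Y$ has $2d$ homogeneous components. Choose $0\ne\xi\in Y$ with the fewest components outside $Kz$. Suppose that $v$ is such a component. By Proposition~\ref{prop:letter}, $uv=z$ for a homogeneous element $u$ of the unital algebra of operators generated by $L_K(J)$. Since $u$ preserves $Kz$, the element $u\xi\in Y$ is nonzero and has fewer components outside $Kz$, a contradiction.
\end{proof}

\subsection{Order reduction}
The induction is carried out on families of elements of a submodule, indexed by polynomials in $s$ points.

\begin{definition}\label{def:relation}
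A pair $(\cW,C_0)$ is \emph{admissible} if the following hold:
\begin{enumerate}
\item $\cW$ is a finitely generated graded $A$-module of fields with values in $P$;
\item for all $b\in\cW$ and all $i$, the map $f\otimes g\mapsto x_i(f)\cdot b(g)$ vanishes on $\Delta^N$;
\item $C_0\subseteq\cS$ is a finite-dimensional graded subspace killed by $L(J)$ for some cofinite $J$.
\end{enumerate}
Let $\cN_s=\cW^{\otimes s}\otimes C_0$, a finitely generated $A^{\otimes s}$-module, and define
\[
 \ev\colon\cN_s\to\cS,\qquad b_1\otimes\dots\otimes b_s\otimes c\mapsto b_1(1)\cdots b_s(1)\,c.
\]
A \emph{relation of length $s$} for an $L$-submodule $M\subseteq\cS$ is a nonzero $\rho\in\cN_s$ such that $\ev(A^{\otimes s}\rho)\subseteq M$.
\end{definition}

Thus a relation of length $0$ is a nonzero element of $M\cap C_0$. We first produce a relation by separating the letters. For $W$, the use of high powers of differences of coordinates to isolate the top PBW component appears in \cite[Section 5]{Pet26}, following \cite{FKK26}.

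\begin{proposition}\label{prop:separate}
Let $M\subseteq\cS$ be a nonzero $L$-submodule. There is an admissible pair $(\cW,C_0)$, with $C_0\subseteq\cS_\ff$ for a finite-dimensional ideal $\ff$, for which $M$ has a relation of some length.
\end{proposition}
\begin{proof}
Let $T\subseteq\hL$ be the graded subspace of vectors killed by $L(J)$ for some cofinite $J$. Let $C\subseteq\cS$ be the subalgebra generated by $T$, and let $T'$ be a graded complement to $T$ in $\hL$. Then $\cS=\Sa(T')\otimes C$. Take $0\ne F\in M$ and write
\[
 F=\sum_{s=0}^r\mult(F_s),\qquad F_s\in(V^{\otimes s})^{\Sg_s}\otimes C_0,\qquad F_r\neq0,
\]
where $V\subseteq T'$ and $C_0\subseteq C$ are finite-dimensional and graded, and $\mult$ is multiplication.

By Lemma~\ref{lem:codim}(2), the image in $L$ of a homogeneous element of $T$ generates a finite-dimensional ideal. So $C_0\subseteq\cS_\ff$ for a finite-dimensional ideal $\ff$. Choose a cofinite $J_2\subseteq J_0$ with $L(J_2)\cdot C_0=0$. Let $\cW'$ be the $A$-module generated by all $\phi_i(V)$, and put $\cW=J_2\cW'$. The pair $(\cW,C_0)$ is admissible by Lemma~\ref{lem:local}. If $r=0$ we are done, so let $r\geq1$.

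For $\mathbf i=(i_1,\dots,i_r)$, put
\[
 \rho_{\mathbf i}=(\phi_{i_1}\otimes\dots\otimes\phi_{i_r}\otimes1)(F_r)\in\cW'^{\otimes r}\otimes C_0,
\]
and let $X_{\mathbf i}\colon A^{\otimes r}\to\UU(L)$ send $f_1\otimes\dots\otimes f_r$ to $x_{i_1}(f_1)\cdots x_{i_r}(f_r)$. We claim that
\begin{equation}\label{eq:separate}
 X_{\mathbf i}(G)\cdot F=r!\,\ev(G\rho_{\mathbf i})\qquad\text{for all }G\in\mathcal I:=J_2^{\otimes r}\prod_{a<b}\Delta_{ab}^N .
\end{equation}
Indeed, the Leibniz rule distributes the $r$ operators among the $s$ letters of $F_s$ and its factor in $C_0$. A term in which some operator acts on the factor in $C_0$ vanishes on $J_2^{\otimes r}$. A term in which the operators in positions $a$ and $b$ act successively on one letter vanishes on $\Delta_{ab}^N$, by Lemma~\ref{lem:local}. In the remaining terms $s=r$ and each letter receives one operator. These $r!$ terms agree, because $F_r$ is symmetric and $\cS$ is supercommutative. This proves \eqref{eq:separate}.

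Let $\overline{\cW}=\cW'/\cW'_\fin$. Since $V\cap T=0$, the map $(\phi_1,\dots,\phi_m)\colon V\to\overline{\cW}{}^{\,m}$ is injective. So some $\rho_{\mathbf i}$ has nonzero image in $\overline{\cW}{}^{\otimes r}\otimes C_0$. Choose $t$ for $\cW'$ as in Lemma~\ref{lem:comm}(2). Then $\overline{\cW}$ is a directed union of free $\kk[t]$-modules, so $\overline{\cW}{}^{\otimes r}\otimes C_0$ is torsion-free over $\kk[t]^{\otimes r}$.

Take a nonzero polynomial $p$ with $p(t)\in J_2$. Writing $t^{(a)}$ for $t$ in position $a$, let
\[
 G_0=\prod_ap(t^{(a)})\prod_{a<b}(t^{(a)}-t^{(b)})^N\in\mathcal I .
\]
Then $G_0\rho_{\mathbf i}$ is a nonzero element of $\cN_r$. It is a relation for $M$ by \eqref{eq:separate}.
\end{proof}

The next proposition is the central step of the paper.

\begin{proposition}\label{prop:shorten}
Fix an admissible pair $(\cW,C_0)$. If an $L$-submodule $M\subseteq\cS$ has a relation of length $s\ge1$, then it has a relation of length $s-1$.
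\end{proposition}
\begin{proof}
Put $B=A^{\otimes(s-1)}$ and $\cN=\cN_{s-1}$. Define $\mu\colon P\otimes\cN\to\cS$ by $\mu(v\otimes\nu)=v\ev(\nu)$, and let
\[
 \Omega=\{\xi\in P\otimes\cN\mid\mu(B\xi)\subseteq M\}.
\]
This is a $B$-submodule of $P\otimes\cN$. Evaluating the first factor of the given relation $\rho\in\cW\otimes\cN$ at any $f\in A$ gives an element of $\Omega$, which is nonzero for some $f$. It suffices to find $\rho'\neq0$ with $z\otimes\rho'\in\Omega$, since $z=1$ in $\cS$.

\emph{Step 1: operators that see only the first factor.} Choose a cofinite $J_2\subseteq J_0$ with $L(J_2)\cdot C_0=0$, and put
\[
 \mathcal J=(J_2\otimes B)\,\Delta_{12}^N\cdots\Delta_{1s}^N\subseteq A\otimes B .
\]
For $G=\sum_lf_l\otimes h_l\in\mathcal J$, written with $f_l\in J_2$, define a $B$-linear endomorphism of $P\otimes\cN$ by
\[
 \theta_i(G)(v\otimes\nu)=\sum_l(x_i(f_l)\cdot v)\otimes h_l\nu .
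\]
Let $\nu\in\cN$ be a pure tensor with homogeneous factors, and expand the map $f\otimes h\mapsto x_i(f)\cdot\ev(h\nu)$ by the Leibniz rule. The term in which $x_i(f)$ acts on the field in position $a$ vanishes on $\Delta_{1a}^N$. The term in which it acts on $C_0$ vanishes on $J_2\otimes B$. So the map vanishes on $\mathcal J$. It follows that
\[
 \mu(\theta_i(G)\xi)=\sum_lx_i(f_l)\cdot\mu(h_l\xi)\qquad\text{for all }\xi\in P\otimes\cN.
\]
Hence $\Omega$ is stable under every $\theta_i(G)$.

\emph{Step 2: passage to a generic point.} Since $B$ is Noetherian and $\Omega\ne0$, the annihilator of some element of $\Omega$ is a prime ideal $\mathfrak p$. Let $K$ be the fraction field of $B/\mathfrak p$, and put
\[
 \cN'=\{\nu\in\cN\mid\mathfrak p\nu=0\},\qquad Y=\bigl(\Omega\cap(P\otimes\cN')\bigr)_{\mathfrak p}.
\]
Then $\cN'_{\mathfrak p}\cong K^d$ for some finite $d$, and $Y$ is a nonzero $K$-subspace of $P\otimes\cN'_{\mathfrak p}\cong(P_K)^d$.

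The map $B\to K$ defines $s-1$ points with coordinates in $K$. Let $\mathfrak m_2,\dots,\mathfrak m_s\subseteq A_K$ be their maximal ideals. The $K$-span of the image of $\mathcal J$ in $A_K$ is the cofinite ideal $J=J_2\mathfrak m_2^N\cdots\mathfrak m_s^NA_K$. If $G\in\mathcal J$ has image $\bar G$, then $\theta_i(G)$ induces the componentwise action of $x_i(\bar G)$. By Step 1, $Y$ is stable under $L_K(J)$.

By Corollary~\ref{cor:tuple}, $Y$ has nonzero intersection with $z\otimes\cN'_{\mathfrak p}$. Localization commutes with finite intersections, so $\Omega\cap(z\otimes\cN')\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take the relation given by Proposition~\ref{prop:separate}, and apply Proposition~\ref{prop:shorten} until its length is $0$.
\end{proof}

\section{Finite-dimensional ideals and extensions of deficient rank}\label{sec:converse}

In this section we complete the proof of Theorem~\ref{thm:main}. We no longer assume full rank. To construct ideals we use the following observation: if $M\subseteq\cU$ is a graded $L$-submodule, then the left ideal $\cU M$ is two-sided. Similarly, a graded $L$-submodule of $\cS$ generates a Poisson ideal.

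\subsection{Finite-dimensional ideals}
We need two classical facts in characteristic $0$. Let $\mathfrak l$ be a Lie algebra of operators on a finite-dimensional space, and let $G$ be the smallest algebraic group with $\mathfrak l\subseteq\Lie G$. First, $G$ is connected and $\Lie[G,G]=[\mathfrak l,\mathfrak l]$ \cite[Section 7]{Bor91}. Second, $G=G_r\ltimes G_u$, with $G_r$ reductive and $G_u$ the unipotent radical \cite{Mos56}.

\begin{proposition}\label{prop:finite}
Let $\ff$ be a finite-dimensional ideal of $L$ with $[L_{\bar1},\ff]=0$.
\begin{enumerate}
\item If $\rk_\chi\ff=\dim\ff$ for all $\chi\in E$, every nonzero $L$-submodule of $\cS_\ff$ contains $1$.
\item Otherwise, $\cU$ is not simple and $\cS$ is not Poisson simple.
\end{enumerate}
\end{proposition}
\begin{proof}
We first reduce to the case where $\ff$ is even. Both $\ff_{\bar0}$ and $\ff_{\bar1}$ are ideals, and their ranks add up to that of $\ff$. In $\hL$, the odd part $L_{\bar1}$ kills the preimage of $\ff_{\bar0}$ and maps $\ff_{\bar1}$ into $\kk z$. The space $\{y\in\ff_{\bar1}\mid L_{\bar1}\cdot y=0\}$ is an ideal of $\hL$ not containing $z$. If it is nonzero, we are in case (2) and the conclusion is clear. If it is zero, then $\rk_\chi\ff_{\bar1}=\dim\ff_{\bar1}$ for all $\chi$, and $L_{\bar1}$ induces on $\cS_\ff$ all the partial derivatives in the odd variables. So every nonzero submodule meets $\cS_{\ff_{\bar0}}$.

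Thus we may assume that $\ff$ is even, and $L_{\bar1}$ acts on $\widehat\ff$ by zero. Let $\mathfrak l$ be the image of $L$ in $\mathfrak{gl}(\widehat\ff)$, and let $G$ be as above. By minimality, $G$ fixes $z$ and has the same stable subspaces in $\cS_\ff$ as $L$. For an ideal $\fa\subseteq\ff$ of $L$, the algebra $\cS_\fa$ is the coordinate ring of the affine space $E_\fa=\{\chi\in\ha^*\mid\chi(z)=1\}$. We have $\rk_\chi\ff=\dim\mathfrak l\chi$ for $\chi\in E_\ff$. By complete reducibility, $G_r$ fixes a point $\chi_0\in E_\ff$.

(1) All $G$-orbits in $E_\ff$ are open, so $E_\ff=G\chi_0=G_u\chi_0$. A nonzero submodule of $\cS_\ff$ contains a nonzero $G_u$-invariant function, and this function is constant.

(2) We claim that $G$ is not transitive on $E_\ff$. Suppose it is, and let $H$ be the stabilizer of any $\chi\in E_\ff$. Then $G=G_uH$, so $G/H[G,G]$ is a vector group. Every subspace of its Lie algebra is the Lie algebra of a closed subgroup. By minimality of $G$, the algebra $\mathfrak l$ therefore maps onto this Lie algebra. Since $\Lie[G,G]\subseteq\mathfrak l$, we get $\Lie G=\mathfrak l+\Lie H$. Thus $\rk_\chi\ff=\dim\ff$ for all $\chi$, a contradiction.

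Choose an ideal $\fa\subseteq\ff$ of $L$, minimal such that $G$ is not transitive on $E_\fa$. Choose an ideal $\mathfrak b\subset\fa$ of $L$ such that $\fa/\mathfrak b$ is a simple module. Then $G_u$ acts trivially on $\fa/\mathfrak b$, and $G_r$ acts irreducibly.

The stabilizer of the image of $\chi_0$ in $E_{\mathfrak b}$ is $H=G_r\ltimes(H\cap G_u)$. The group $H\cap G_u$ acts on the corresponding fiber of $E_\fa\to E_{\mathfrak b}$ by translations, and these form a $G_r$-stable subspace of $(\fa/\mathfrak b)^*$. This subspace is proper, because $G$ is transitive on $E_{\mathfrak b}$ but not on $E_\fa$. So it is zero, and $H$ fixes the image of $\chi_0$ in $E_\fa$.

We obtain an equivariant section $E_{\mathfrak b}=G/H\to E_\fa$. Pulling back along it gives an $L$-module map $p\colon\ha\to\cS_{\mathfrak b}$ that is the identity on $\widehat{\mathfrak b}$. The elements $w-p(w)$, $w\in\ha$, form a nonzero $L$-submodule $M$ of $\cS$. They vanish at any extension of $\chi_0$ to a point of $E$, so $\cS$ is not Poisson simple.

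Transport $p$ and $M$ to $\cU$ by symmetrization. Since $M\cong\fa/\mathfrak b$ is killed by $\mathfrak b$, it commutes with $\cU_{\mathfrak b}$. Hence
\[
 [p(w),p(w')]=[w,p(w')]=p([w,w'])\qquad\text{for }w,w'\in\ha.
\]
So $p$ extends to an algebra retraction $\cU_\fa\to\cU_{\mathfrak b}$, which kills $M$. Thus $\cU_\fa M$ is proper. By PBW, $\cU$ is free over $\cU_\fa$, so $\cU M$ is a nonzero proper ideal.
\end{proof}

\subsection{Ideals from square Young diagrams}
We now consider an infinite-dimensional ideal of finite rank. The first lemma will show that the elements we construct are nonzero. In it, brackets are taken in $L$.

\begin{lemma}\label{lem:triangular}
Let $\fa$ be an ideal of $L$ such that $[L,[L,\fa]]$ is infinite-dimensional. There are homogeneous $y_k\in L$, $a_k\in\fa$ and $\psi_k\in L^*$, for $k\ge1$, such that $\psi_k([y_k,a_k])=1$, and $\psi_l([y_i,a_j])=0$ whenever the largest of $l,i,j$ occurs only once in the triple $(l,i,j)$.
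\end{lemma}
\begin{proof}
We claim that $[L',\fa']$ is infinite-dimensional for all subspaces $L'\subseteq L$ and $\fa'\subseteq\fa$ of finite codimension. By Lemma~\ref{lem:codim}(1), there are $w\in\fa$ and $i,j$ such that the values of
\[\beta(f,g)=[x_i(f),[x_j(g),w]]\]
span an infinite-dimensional space. Suppose that $[L',\fa']$ is finite-dimensional. Let $K$ be the fraction field of the ordinary commutative polynomial ring on the vector space $L/[L',\fa']$, and regard $\beta$ as $K$-valued. Its values then include infinitely many algebraically independent elements.

The $K$-bilinear extension of $\beta$ to $A_K$ vanishes on $\Delta^N$. It also vanishes on a product of two subspaces of finite codimension, so it has finite rank. By Lemma~\ref{lem:finite rank}, it factors through a finite-dimensional algebra $A_K/J$ in both arguments. Choose a basis of $A_K/J$ containing $1$. All values $\beta(f,g)$ with $f,g\in A$ lie in the field generated over $\kk$ by the entries of the matrices of $\beta$ and of $t_1,\dots,t_n$. This field has finite transcendence degree, a contradiction.

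Suppose the elements with indices below $k$ have been chosen. Let $L'$ be defined by the equations $\psi_l([y,a_j])=0$, and $\fa'$ by the equations $\psi_l([y_i,a])=0$, where $l,i,j<k$. These are graded subspaces of finite codimension. By the claim, there are homogeneous $y_k\in L'$ and $a_k\in\fa'$ with $[y_k,a_k]$ outside the span of the $[y_i,a_j]$, $i,j<k$. Choose a homogeneous $\psi_k$ that vanishes on this span and takes the value $1$ at $[y_k,a_k]$.
\end{proof}

The next proof uses a filtration of the kind familiar from transitive Lie algebras \cite{Gui68}. Square diagrams replace alternating sums, as in the hook theory of Berele and Regev \cite{BR87}, so that even and odd vectors are treated together.

\begin{proposition}\label{prop:square}
Let $\fa$ be as in Lemma~\ref{lem:triangular}, and suppose that $\rk_\chi\fa<\infty$ for some $\chi\in E$. Then $\cU$ is not simple and $\cS$ is not Poisson simple.
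\end{proposition}
\begin{proof}
For $k\in\ZZ$, define the graded subspace
\[
 \ha_k=\{a\in\ha\mid\chi(v_1\cdots v_s\cdot a)=0\text{ for all }0\le s\le k+1\text{ and }v_1,\dots,v_s\in L\}.
\]
Thus $\ha_k=\ha$ for $k\le-2$. We have
\begin{equation}\label{eq:filtration}
 L\cdot\ha_k\subseteq\ha_{k-1},\qquad[\ha_k,\ha_l]\subseteq\ha_{k+l}.
\end{equation}
The first inclusion is clear. For the second, distribute at most $k+l+1$ operators over $[a,a']$. Either $a$ receives at most $k$ of them, or $a'$ receives at most $l$. In both cases the bracket with the other factor counts as one more operator, so $\chi$ kills the term.

The stabilizer of $\chi|_{\ha}$ is a subalgebra of finite codimension in $L$. By PBW, each filtered piece of $\UU(L)$ applied to $\chi|_{\ha}$ gives a finite-dimensional space. So every $\ha_k$ has finite codimension in $\ha$.

The subalgebra $\ha_1$ does not contain $z$, so $\cU\ha_1$ is a proper left ideal by PBW. Also $\cS\ha_1$ is a proper ideal. We observe that
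\begin{equation}\label{eq:weight}
 c_j\in\ha_{k_j}\ \text{ and }\ k_1+\dots+k_s>0\quad\Longrightarrow\quad c_1\cdots c_s\in\cU\ha_1,
\end{equation}
and likewise in $\cS$. Indeed, some $k_j\ge1$, and we move $c_j$ to the right end. By \eqref{eq:filtration}, the commutator terms are shorter products with the same sum of indices, so induction on $s$ applies.

Let $d=\dim\ha/\ha_2$, $q=3d+1$ and $r=q^2$. Let $e=\sum_\sigma e_\sigma\sigma\in\kk\Sg_r$ be the central idempotent of the $q\times q$ square diagram. Its coefficient $e_1$ at the identity is nonzero. Let $M$ be the image of the even $L$-module map
\[
 L^{\otimes r}\otimes\ha^{\otimes r}\xrightarrow{\ 1\otimes e\ }L^{\otimes r}\otimes\ha^{\otimes r}\cong(L\otimes\ha)^{\otimes r}\longrightarrow\ha^{\otimes r}\xrightarrow{\ \mult\ }\cU,
\]
where the middle arrow is the bracket. It is spanned by the elements
\begin{equation}\label{eq:square}
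 \sum_{\sigma\in\Sg_r}\pm e_\sigma[v_1,b_{\sigma(1)}]\cdots[v_r,b_{\sigma(r)}],
\end{equation}
with $v_i\in L$ and $b_i\in\ha$ homogeneous.

We show that $M\subseteq\cU\ha_1$. Take the $b_i$ from a homogeneous basis of $\ha$ extending a basis of $\ha_2$. If one basis vector occurs $q+1$ times, a copy of $\Sg_{q+1}$ acts on $b_1\otimes\dots\otimes b_r$ by the trivial or the sign character. By the branching rule, neither character occurs in the representation of the square diagram. So $e$ kills this tensor. Otherwise, at most $dq$ of the $b_i$ lie outside $\ha_2$. Each product in \eqref{eq:square} then has at least $r-dq$ factors in $\ha_1$, and the others lie in $\ha_{-2}$. Since $r-3dq>0$, \eqref{eq:weight} applies.

We show that $M\ne0$. In \eqref{eq:square} take $v_i=y_i$ and let $b_i$ lift $a_i$, with the notation of Lemma~\ref{lem:triangular}. To the symbol in $\Sa^r(L)$ apply the constant derivations defined by $\psi_1,\dots,\psi_r$. The result is
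\[
 \sum_{\sigma,\tau\in\Sg_r}\pm e_\sigma\prod_{i=1}^r\psi_{\tau(i)}([y_i,a_{\sigma(i)}]).
\]
The index $r$ occurs three times in all among the triples $(\tau(i),i,\sigma(i))$. In a nonzero term no triple contains it exactly once, so $\sigma(r)=\tau(r)=r$. By descending induction, $\sigma=\tau=1$. The sum is therefore $\pm e_1\ne0$.

Hence $\cU M$ is a nonzero proper ideal. The same construction in $\cS$ gives a nonzero proper Poisson ideal.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in Section~\ref{sec:fields} that (1) implies (2) and (3). Theorem~\ref{thm:reduction} and Proposition~\ref{prop:finite}(1) show that (4) implies (1).

Suppose that (4) fails. If it fails for a finite-dimensional ideal, then (2) and (3) fail by Proposition~\ref{prop:finite}(2). Otherwise there are an infinite-dimensional ideal $\fa$ and $\chi\in E$ with $\rk_\chi\fa<\infty$, and every finite-dimensional ideal of $L$ inside $\fa$ has dimension at most $\rk_\chi\fa$. If $\mathfrak b\subseteq\fa$ is an ideal of $L$ and $[L,\mathfrak b]$ is finite-dimensional, then $\mathfrak b$ is a sum of finite-dimensional ideals, so it is itself finite-dimensional. Applying this twice, $[L,[L,\fa]]$ is infinite-dimensional. So (2) and (3) fail by Proposition~\ref{prop:square}.

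For the last assertion we adapt the argument of \cite[Theorem 4.9]{PT26}. Let $\pi$ be the parity automorphism, and let $I$ be a nonzero proper ideal of the ring $\cU$. Graded simplicity gives $\cU=I\oplus\pi(I)$. Write $1=e+\pi(e)$ with $e\in I$. Then $\eta=e-\pi(e)$ is a nonzero odd element that commutes with all of $\cU$. For odd $y\in\hL$, the element $2y\eta=[y,\eta]$ has PBW order at most that of $\eta$. So $y\gr(\eta)=0$ in $\Sa(L)$ for all $y\in L_{\bar1}$. This is impossible when $L_{\bar1}$ is infinite-dimensional.
\end{proof}

\begin{remark}\label{rem:field}
Let $\hL$ be defined over any field $\kk_0$ of characteristic $0$, and embed $\kk_0$ in a field $\kk$ as above. If $M$ is an adjoint-stable subspace over $\kk_0$, then $1\in M$ if and only if $1\in M\otimes_{\kk_0}\kk$. So condition (4) over $\kk$ gives (1), (2) and (3) over $\kk_0$.
\end{remark}

\section{Applications, Related Work and Open Questions}\label{sec:app}

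\subsection{The conjectures of Pham and Tan}\label{subsec:conj}
In examples, infinite rank is detected by the highest pole of an operator product expansion. The finite differences below are the usual ones from the theory of local fields \cite{Kac98}.

\begin{lemma}\label{lem:pole}
Let $A'$ be $\kk[t]$ or $\kk[t^{\pm1}]$, and let $x\colon A'\to L$ and $y\colon A'\to\fa$ be linear maps. Suppose that, for some $k\ge0$,
\[
 \sum_{j=0}^k(-1)^j\binom kj[x(t^{k-j}f),y(t^jg)]=\gamma(f,g)\,z\qquad\text{in }\hL,
\]
where $\gamma$ is a bilinear form of infinite rank. Then $\rk_\chi\fa=\infty$ for all $\chi\in E$.
\end{lemma}
\begin{proof}
Applying $\chi$ shows that $\gamma$ has rank at most $(k+1)\rk_\chi\fa$.
\end{proof}

In $\Vir$ we have $[f\partial_t,g\partial_t]=(fg'-f'g)\partial_t+\frac1{12}\Res(f'''g)z$. The lemma applies with $k=3$ and $\gamma(f,g)=\frac12\Res(fg)$. This gives the following.

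\begin{corollary}\label{cor:vir}
Let $L$ be a simple Lie superalgebra of differential type. If $\hL$ contains a copy of $\Vir$ with center $\kk z$, then all conditions of Theorem~\ref{thm:main} hold. \qed
\end{corollary}

This contains the Virasoro, Neveu--Schwarz and Ramond cases of \cite{PT26}. It also covers the higher rank Virasoro algebras of \cite{PZ91}, attached to finitely generated subgroups of $\kk$ containing $\ZZ$.

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
In each case $L$ is the quotient by the central elements listed, and $\hL$ is formed as in Section~\ref{sec:fields}.

For (2), the centerless $N=2$ algebra is simple; see \cite[Section 5.9]{Kac98}. Its structure constants are polynomials in the mode indices, so Lemma~\ref{lem:examples} applies with $A'=\kk[t^{\pm1}]$. If $c_L\ne0$ we use Corollary~\ref{cor:vir} and the last assertion of Theorem~\ref{thm:main}. If $c_L=0$ there is an augmentation ideal.

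In the other cases $L=\mathfrak w\ltimes\mathfrak m$, with $\mathfrak m$ abelian and $\mathfrak w$ acting faithfully. The formulas below and Lemma~\ref{lem:examples} show that $L$ is of differential type. For $0\ne y\in\mathfrak m$, they express $[\mathfrak w,y]$ through the image of a nonzero differential operator on a polynomial or Laurent polynomial ring in one variable. Such an image has finite codimension. So every nonzero ideal of $L$ contains a subspace of finite codimension in $\mathfrak m$. Full rank therefore means that $\rk_\chi\mathfrak m=\infty$ for all $\chi$.

(1) Here $L=W\ltimes(\kk[t^{\pm1}]/\kk)$. Writing $I(t^n)=I_n$, we have in $\hL$
\[
 [f\partial_t,I(g)]=I(fg')+c_{LI}\Res(f''g)z,\qquad[I(f),I(g)]=c_I\Res(f'g)z,\qquad I(1)=az.
\]
If $c_I\neq0$, apply Lemma~\ref{lem:pole} to the second bracket with $k=0$. If $c_{LI}\ne0$, apply it to the first with $k=2$, where $\gamma=2c_{LI}\Res(fg)$. If $c_I=c_{LI}=0$, choose $\chi\in E$ with $\chi(I(g))=a\,g(1)$. Then $\rk_\chi\mathfrak m\le1$.

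(3) Put $\vartheta=t\partial_t$ and $M(t^n)=M_n$, and let $\mathrm{CT}$ denote the constant term in $t$. The $M_n$ commute, and
\[
 [f\vartheta,M(g)]=M(f\vartheta g-g\vartheta f)+\tfrac{c_M}{12}\,\mathrm{CT}\bigl(g\,(\vartheta^3-\vartheta)f\bigr)z .
\]
If $c_M\ne0$, Lemma~\ref{lem:pole} applies with $k=3$ and $\gamma=\frac{c_M}2\mathrm{CT}(t^3fg)$. If $c_M=0$, the $M_n$ span an ideal of $\hL$ not containing $z$, so $\cU$ is not simple.

(4) Put $s=t+t^{-1}$ and $u=t-t^{-1}$. The algebra $\widehat{\mathfrak b}\subset\mathfrak{bms}_3$ of \cite{BHPTVZ26} is spanned by $z_M$ and the elements $x(f)=uf\vartheta$ and $y(g)=M(g)$, for $f,g\in\kk[s]$. On $\kk[s]$ we have $\vartheta=u\partial_s$. With primes denoting $\partial_s$, the brackets in $L$ are
\begin{align*}
 [x(f),x(g)]&=x\bigl((s^2-4)(fg'-f'g)\bigr),\\
 [x(f),y(g)]&=y\bigl((s^2-4)(fg'-f'g)-sfg\bigr).
\end{align*}
Lemma~\ref{lem:pole}, in the variable $s$ and with $k=3$, gives $\gamma=\frac{c_M}2\mathrm{CT}(u^4fg)$. This form is nondegenerate on $\kk[s]$ if $c_M\neq0$, since pairing with the $t^n+t^{-n}$ recovers the coefficients of $u^4f$. The case $c_M=0$ is as in (3).
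\end{proof}

\subsection{Lie conformal superalgebras}
We follow \cite[Section 2.7]{Kac98}. A finite Lie conformal superalgebra $R$ is a finitely generated $\kk[\partial]$-module with products $a_{(n)}b$, $n\ge0$, which vanish for large $n$. Among the axioms is $[\partial,a_{(n)}]=-na_{(n-1)}$, and torsion elements of $R$ are central.

Let $A'=\kk[t^{\pm1}]$. Extend the $a_{(n)}$ to $R\otimes A'$ by $A'$-linearity, and put $\nabla=\partial+\partial_t$. The mode algebra is $\g=(R\otimes A')/\nabla(R\otimes A')$. Write $b(f)$ for the class of $bf$, where $b\in R\otimes A'$ and $f\in A'$. Then, for $a\in R$,
\[
 [a(f),b(g)]=\sum_{n\ge0}\frac1{n!}(a_{(n)}b)(f^{(n)}g).
\]

\begin{proof}[Proof of Theorem~\ref{thm:conformal}]
Write $R=\kk C\oplus\bigoplus_{i=1}^m\kk[\partial]a_i$ with the $a_i$ homogeneous and free. Then $\g=\kk c\oplus\bigoplus_ia_i(A')$ and $\g/\kk c\cong A'^m$. So $L=\g/Z$ is of differential type.

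\emph{Step 1: finite-dimensional ideals.} Modulo $c$, the map $f\mapsto b(f)$ is a tuple of differential operators, which is zero only for $b\in C\otimes A'$. So if $b(A')$ is finite-dimensional, then $b=C\otimes p$ and $b(f)=\Res(pf)c$.

If $y\equiv\sum_ja_j(g_j)$ modulo $c$, then $[y,a_i(f)]=b_{y,i}(f)$, where
\[
 b_{y,i}=\sum_{j,n}\frac1{n!}(a_j)_{(n)}a_i\otimes g_j^{(n)}.
\]
The equations $b_{y,i}=0$ define $Z$. They form a system of linear differential equations with constant coefficients in the $g_j$. Its matrix is injective over the polynomial ring, since a vector $(p_j)$ in the kernel gives a central element $\sum_jp_j(-\partial)a_j$ of $R$. So $Z$ is finite-dimensional.

Suppose that $y$ maps into a finite-dimensional ideal of $L$. Then $b_{y,i}=C\otimes p_i$ for all $i$. Hence $y$ is central in $L$, and $\chi([y,a_i(f)])=\zeta(c)\Res(p_if)$ for all $\chi\in E$. These values all vanish only if $y\in Z$. Thus \eqref{eq:star} holds, and $\rk_\chi\fa=\dim\fa$ for every central ideal $\fa$ of $L$.

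\emph{Step 2: necessity.} Let $I\ne0$ be an ideal of $R$ with $C\notin I$. It embeds in $R/\kk C$, so it has a homogeneous $\kk[\partial]$-basis $b_1,\dots,b_k$. Define $\iota\colon A'^k\to\g$ by $\iota(g_1,\dots,g_k)=\sum_lb_l(g_l)$. Modulo $c$, this map is given by an injective matrix over $\kk[\partial_t]$, so $\iota^{-1}(Z)$ is finite-dimensional. Thus the image of $\iota$ in $L$ is an infinite-dimensional ideal $\fa$.

For large $e$, the space $\iota((t-1)^eA'^k)$ meets $Z$ trivially, so some $\chi\in E$ vanishes on it. Then $\chi([a_i(f),\fa])=0$ whenever $f$ is divisible by a sufficiently high power of $t-1$. So $\rk_\chi\fa<\infty$, and $\cU$ is not simple.

\emph{Step 3: sufficiency.} Suppose that $\cU$ is not simple. By Theorem~\ref{thm:main} and Step 1, there are a noncentral ideal $\fa$ and $\chi\in E$ with $\rk_\chi\fa<\infty$. Let $X$ be the set of $b\in R\otimes A'$ such that $b(A')$ maps into $\fa$. It is stable under $A'$, $\nabla$ and the $a_{(n)}$. It contains $b_{y,i}$ for every $y$ mapping into $\fa$, so $X\not\subseteq C\otimes A'$.

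Write $X^+=\sum_{a,n}a_{(n)}X$. This space has the same stability properties, and it is nonzero because the center of $R$ is $\kk C$. For $b\in X$, Lemma~\ref{lem:finite rank} applies to the form $\chi([a(f),b(g)])$. Since
\[
 (a_{(n)}b)(g)=\sum_j(-1)^j\binom nj[a(t^{n-j}),b(t^jg)],
\]
the form $g\mapsto\chi(b'(g))$ vanishes on a nonzero ideal of $A'$ for every $b'\in X^+$. This fails for $b'=C\otimes p$ with $p\ne0$. So $X^+\cap(C\otimes A')=0$.

Let $F=\kk(t)$. Call a graded $F$-subspace of $R\otimes F$ a submodule if it is stable under $\nabla$ and all $a_{(n)}$. Then $FX^+$ is a nonzero submodule meeting $FC$ trivially. Submodules are finitely generated over the Noetherian domain $F[\nabla]$. Choose a nonzero submodule $Y\subseteq FX^+$ of least rank over $F[\nabla]$.

For any nonzero submodule $Y'\subseteq Y$, the quotient $Y/Y'$ is torsion, hence finite-dimensional over $F$. For each $a$, the operator $a_{(n)}$ therefore vanishes on $Y/Y'$ for large $n$. The relation $[\nabla,a_{(n)}]=-na_{(n-1)}$ shows that it vanishes for all $n$. So $Y^+\subseteq Y'$. As $Y\cap FC=0$, it follows that $Y^+$ is a simple submodule on which the $a_{(n)}$ do not all act by zero.

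Let $\Sigma$ be the sum of all simple submodules of $R\otimes F$ with this last property. Then $\Sigma\ne0$, and $C\notin\Sigma$ by semisimplicity. The translations $t\mapsto t+\alpha$, $\alpha\in\kk$, preserve $\Sigma$, and their fixed field in $F$ is $\kk$. So $\Sigma=I\otimes F$, where $I=\Sigma\cap R$. This $I$ is a nonzero ideal of $R$ not containing $C$.
\end{proof}

\subsection{Relation to polynomial identities}
The proof in \cite{PT26} rests on a standard identity that holds in $W$ and fails in $\Vir$ by a scalar. Pham and Tan expected such a failure to give simplicity more generally \cite[Section 5.3]{PT26}. For simple algebras of differential type this is true, whatever the identity.

\begin{corollary}
Let $L$ be an infinite-dimensional simple Lie algebra of differential type. If some polynomial identity of $L$ fails in $\hL$, then $\cU$ is simple.
\end{corollary}
\begin{proof}
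We may take the identity to be multilinear, and write it as $u(y_1,\dots,y_k)\cdot v=0$ with $u$ a multilinear associative polynomial. The elements $v\in\hL$ killed by all values of $u$ on $L$ form a proper ideal containing $z$. By simplicity of $L$, this ideal is $\kk z$.

Suppose that $\rk_\chi L<\infty$. The subspace $\ha_k$ from the proof of Proposition~\ref{prop:square}, for $\fa=L$, has finite codimension in $\hL$. For $v\in\ha_k$, we have $u(y_1,\dots,y_k)\cdot v\in\kk z\cap\ker\chi=0$. So $\ha_k\subseteq\kk z$, which is absurd.
\end{proof}

The two methods give different information. The operators of \cite{PT26} are explicit and lower the order by exactly one, while Proposition~\ref{prop:shorten} gives only existence. On the other hand, our argument needs no grading and no formula for the cocycle. Unlike the approach of \cite{FKK26}, it needs no description of the submodules of $\Sa^r(L)$.

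\subsection{Limits of the criterion and open questions}

\begin{proposition}\label{prop:counter}
There is a Lie algebra $L$ of countable dimension with a central extension of full rank for which $\cU$ is not simple and $\cS$ is not Poisson simple.
\end{proposition}
\begin{proof}
Let $V$ be $\Vir$ regarded as a $W$-module, and denote its central element by $c$. Its submodules are $0$, $\kk c$ and $V$. Let
\[
 \hL=(W\oplus W)\ltimes(V\otimes V),\qquad z=c\otimes c,
\]
where $V\otimes V$ is abelian and each copy of $W$ acts on one factor.

Since $W\oplus W$ acts faithfully on $(V\otimes V)/\kk z$, the preimage of a nonzero ideal of $L$ meets $V\otimes V$ in a submodule $Y\supsetneq\kk z$. If $Y\subseteq V\otimes c$, then $Y=V\otimes c$. Otherwise $Y$ has nonzero image in $V\otimes(V/\kk c)$. This image meets $c\otimes(V/\kk c)$, which is an essential submodule for the first copy of $W$. Acting with the second copy then gives $c\otimes V\subseteq Y$. In both cases Lemma~\ref{lem:pole} applies as it does for $\Vir$. So $\hL$ has full rank.

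The commutative algebra $\Sa(V\otimes V)/(z-1)$ is a subalgebra of both $\cU$ and $\cS$, and both are free over it. The minors
\[(v\otimes w)(v'\otimes w')-(v\otimes w')(v'\otimes w)\]
span a nonzero $L$-submodule of it. They vanish at $\lambda\otimes\lambda$ for any $\lambda\in V^*$ with $\lambda(c)=1$. So they generate a proper ideal of $\cU$ and a proper Poisson ideal of $\cS$.
\end{proof}

Thus the hypothesis of differential type cannot be removed from Theorem~\ref{thm:main}. We leave two questions open. First, we do not know whether \eqref{eq:star} is needed. It enters only through Proposition~\ref{prop:finite}, so this is a question about finite-dimensional representations of Lie superalgebras. Second, Lemma~\ref{lem:codim} and Proposition~\ref{prop:letter} use that there are finitely many fields $x_i$. It would be interesting to find the corresponding criterion for Lie conformal superalgebras of infinite rank.

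\end{document}
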